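\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\title{Unions of contractions of a finite set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K\geq 1$, let $A\subset\mathbb{R}$ be finite, and for each $a\in A$ let $\phi_a:A\to\mathbb{R}$ be an injective map such that $\phi_a(x)$ always lies between $a$ and $a+(x-a)/K$. We prove
$$\Big|\bigcup_{a\in A}\phi_a(A)\Big|\geq K|A|-O_K(1),$$
which sharpens results of Breuillard and Green and of Chen and Fang. For an integer $K\geq 2000$ the best additive constant is $2^{K-2}$. For every integer $K$ it is $\lfloor K^2/4\rfloor$ if only large sets are considered.
\end{abstract}

\section{Introduction}

Let $A$ be a finite nonempty set of real numbers and let $K\geq1$ be real. A {\em system of $K$-contractions} on $A$ is a family of injective maps $\phi_a:A\to\mathbb{R}$, one for each $a\in A$, such that $\phi_a(x)$ lies in the closed interval with endpoints $a$ and $a+(x-a)/K$ for every $x\in A$. In particular $\phi_a(a)=a$. The {\em image} of the system is
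$$S=\bigcup_{a\in A}\phi_a(A),$$
and $F_K(n)$ denotes the least possible size of $S$ when $|A|=n$. The model case is $\phi_a(x)=(x+qa)/(q+1)$ with $K=q+1$. Here the image is a rescaled copy of the sum of dilates
$$A+q\cdot A=\{x+qa : x,a\in A\},$$
so that $|A+q\cdot A|\geq F_{q+1}(|A|)$. Breuillard and Green introduced these systems and proved the following.

\begin{thm}\label{Br}\cite{Br} For all $K\geq1$ and $n\geq1$,
$$F_K(n)\geq \frac18Kn\big(1-n^{-1/K^2}\big).$$
\end{thm}

Chen and Fang \cite{Ch} improved this estimate, and their version gives
$$|A+q\cdot A|\geq(q+1)|A|-o(|A|)$$
for every real $q\geq1$. For an integer $q$ that inequality is due to Bukh \cite{Bu}. Balog and Shakan \cite{Ba} replaced its error term by a constant, after special cases had been treated in \cite{Ci, Si, Du}. Their argument splits $A$ into residue classes modulo $q$. A system of contractions has no such arithmetic structure, and to our knowledge it has remained open whether the error can be bounded in this generality. Our first theorem shows that it can.

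\begin{thm}\label{main}
For all real $K\geq1$ and all $n\geq1$,
$$F_K(n)\geq Kn-4^{K-1}.$$
\end{thm}

Two constructions limit any improvement. The first is a standard example for sums of dilates, see \cite{Ba, Ci}. Let $K=q+1\geq2$ be an integer, let $1\leq r\leq q$, and put
$$A=\{i+qj : 0\leq i<r,\ 0\leq j<N\}.$$
Every element of $A+q\cdot A$ has the form $i+qj$ with $0\leq i<r$ and $0\leq j<K(N-1)+r$. Hence
\begin{equation}\label{periodic}
F_K(n)\leq Kn-r(K-r)\qquad\text{whenever } r \text{ divides } n.
\end{equation}

The second construction is not linear and works for all real $K$. Take systems on $A_1\subset[-1,0]$ and $A_2\subset[2K,2K+1]$. Choose $T_1\subset(0,1)$ with $|A_2|$ elements and $T_2\subset(2K-1,2K)$ with $|A_1|$ elements. Extend each $\phi_a$ with $a\in A_1$ by a bijection from $A_2$ to $T_1$, and each $\phi_a$ with $a\in A_2$ by a bijection from $A_1$ to $T_2$. The result is a system on $A_1\cup A_2$, so
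$$F_K(n_1+n_2)\leq F_K(n_1)+F_K(n_2)+n_1+n_2.$$
Starting from $F_K(1)=1$ and splitting $n$ as evenly as possible, we get by induction on $k\geq0$ that
\begin{equation}\label{cantor}
F_K(n)\leq(k+2)n-2^k\qquad\text{for } 2^{k-1}\leq n\leq2^k.
\end{equation}
For real $t\geq0$ define
$$c(t)=\max_{k=0,1,2,\ldots}(t-k)2^k.$$
Then $c(t)\leq2^t$, and $c(t)=2^{t-1}$ when $t$ is a positive integer. Taking $n=2^k$ in \eqref{cantor} shows that the additive constant in Theorem \ref{main} cannot be smaller than $c(K-1)$. When $K$ is large this is the exact answer.

\begin{thm}\label{exact}
Let $K\geq2000$ be real. Then for all $n\geq1$,
$$F_K(n)\geq Kn-c(K-1),$$
with equality for some $n$. If $n\leq2^{\lfloor K\rfloor-2}$ and $k=\lceil\log_2n\rceil$, then $F_K(n)=(k+2)n-2^k$.
\end{thm}

Once $n$ is large in terms of $K$, the first construction takes over, and it matters whether $K$ is an integer.

\begin{thm}\label{large}
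If $K\geq2$ is an integer, then for all sufficiently large $n$,
$$F_K(n)\geq Kn-\lfloor K^2/4\rfloor,$$
with equality when $\lfloor K/2\rfloor$ divides $n$. If $K>1$ is not an integer, then
$$\lim_{n\to\infty}\frac{F_K(n)}{n}>K.$$
\end{thm}

The second part rests on a compactness argument, as does the first, and we do not determine the limit. We have not tried to optimize the number 2000 in Theorem \ref{exact}, but our proof does need $K$ to be large. We expect that the restriction is unnecessary.

\begin{conj}
For all real $K\geq1$ and all $n\geq1$, one has $F_K(n)\geq Kn-c(K-1)$.
\end{conj}

These results apply to sumsets in which the dilation factor varies from place to place. Let $q>0$, and suppose $X=\{x_1<\cdots<x_n\}$ and $Y=\{y_1<\cdots<y_n\}$ satisfy $y_{i+1}-y_i\geq q(x_{i+1}-x_i)$ for all $i$. The maps $\phi_{x_i+y_i}(x_j+y_j)=x_j+y_i$ form a system of $(q+1)$-contractions, and therefore
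$$|X+Y|\geq F_{q+1}(n)\geq(q+1)n-O(2^q),$$
with an absolute implied constant. The case $Y=q\cdot X$ gives a proof of the bound of Balog and Shakan for $X+q\cdot X$ that uses no congruences. In that linear case the constant of Theorem \ref{large} is familiar. It was obtained for prime $q$ in \cite{Ci} and for further $q$ in \cite{Du}, and it is stated for all $q$ in a remark in \cite{Ba}.

Two ideas below come from earlier work. Cutting $A$ at a long gap and applying induction to both sides is done in \cite{Br}, where a binary Cantor set also appears for a different purpose. From \cite{Ba, Ba2} we take the scheme of raising the multiplicative constant in finitely many steps, each of which costs a fixed factor in the additive constant.

\section{Proof of Theorem \ref{main}}

The case $K=1$ is trivial, so from now on $q=K-1>0$. We write $\ell(I)$ for the length of an interval $I$. An {\em $A$-interval} is an interval $[a,a']$ with $a<a'$ in $A$, and it is a {\em gap} if $a$ and $a'$ are consecutive in $A$. A {\em block} is a nonempty set of consecutive elements of $A$. Given a system on $A$ with image $S$, the {\em mass} of an $A$-interval $I$ is
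$$m(I)=|(S\setminus A)\cap I|.$$
This is the sum of the masses of the gaps in $I$. All that we use about the maps $\phi_a$ is contained in the next lemma.

\begin{lem}\label{window}
Let $I$ be an $A$-interval. Let $J$ be an interval that meets $I$, any two points of which are less than $q\ell(I)$ apart. Then
\begin{equation}\label{star}
m(I)\geq|A\cap J|.
\end{equation}
\end{lem}
\begin{proof}
Write $A=\{a_1<\cdots<a_n\}$ and $I=[a_i,a_l]$. We may suppose that $A\cap J=\{a_h,\ldots,a_j\}$ is nonempty. As $J$ meets $I$, we have $j\geq i$ and $h\leq l$. Put
$$u=a_i+\frac{a_j-a_i}{K},\qquad v=a_l-\frac{a_l-a_h}{K}.$$
The map $\phi_{a_i}$ sends $a_{i+1},\ldots,a_j$ to $j-i$ different points of $(a_i,u]$, and $\phi_{a_l}$ sends $a_h,\ldots,a_{l-1}$ to $l-h$ different points of $[v,a_l)$. Moreover
$$K(v-u)=q\ell(I)-(a_j-a_h)>0.$$
So the interior of $I$ contains at least $(j-i)+(l-h)$ points of $S$. Exactly $l-i-1$ of its points lie in $A$, which leaves at least $j-h+1$.
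\end{proof}

We say that a finite nonempty set $A\subset\mathbb{R}$, with a nonnegative integer mass attached to each gap, is {\em $q$-admissible} if \eqref{star} holds for all $I$ and $J$ as in Lemma \ref{window}. This property passes to blocks, is preserved by invertible affine maps, and implies $t$-admissibility for $0<t\leq q$. When $|A|\geq2$ we may therefore arrange that $\min A=0$ and $\max A=1$, and we then call $A$ {\em normalized}.

For a block $B$, let $m(B)$ be the total mass of its gaps, and define its {\em deficiency} by
$$d_t(B)=t|B|-m(B),\qquad d(B)=d_q(B).$$
The image of a system on $A$ satisfies
\begin{equation}\label{size}
|S|=(t+1)|A|-d_t(A)
\end{equation}
for every $t$, so our task is to bound deficiencies from above. Taking $J$ to be a point in \eqref{star} shows that every gap has mass at least 1. Hence
\begin{equation}\label{base}
d_t(A)\leq t\qquad\text{for } 0\leq t\leq1.
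\end{equation}
If we cut $A$ at $k$ different gaps $G_1,\ldots,G_k$ into blocks $B_0,\ldots,B_k$, then
\begin{equation}\label{cut}
d_t(A)=\sum_{i=0}^kd_t(B_i)-\sum_{i=1}^km(G_i).
\end{equation}
Finally, for $a\in A$ put
\begin{equation}\label{walk}
w(a)=q\,|A\cap(-\infty,a)|-m([\min A,a])=d(A)-d(A\cap[a,\infty)),
\end{equation}
where a single point has mass 0. Thus $w(\min A)=0$ and $w(\max A)=d(A)-q$.

The following lemma transfers a lower bound for the density of mass from initial intervals to other intervals.

\begin{lem}\label{transfer}
Let $A$ be $q$-admissible and normalized, and let $\alpha>0$. Suppose $w(z)\geq0$ and $m([0,z])\geq\alpha z$ for all $z\in A$. Let $I=[a,b]$ be an $A$-interval such that $y=q(b-a)$ satisfies $a<y\leq1$. Then
$$m(I)\geq\alpha\ell(I).$$
If equality holds, then $y\in A$, $w(y)=0$ and $m([0,y])=\alpha y$.
\end{lem}
\begin{proof}
Let $z$ be the least element of $A$ with $z\geq y$. The interval $J=[0,y)$ contains $a$, so \eqref{star} gives
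$$q\,m(I)\geq q\,|A\cap[0,z)|=w(z)+m([0,z])\geq\alpha z\geq\alpha y=q\alpha\ell(I).$$
Both claims can be read off from this chain.
\end{proof}

\begin{lem}\label{record}
Let $A$ be $q$-admissible with $|A|\geq2$. If $d(B)<d(A)$ for every block $B\neq A$, then some gap of $A$ has mass at least $|A|/2$.
\end{lem}
\begin{proof}
Normalize $A$. By \eqref{walk}, $w$ is positive at every point of $A$ other than 0, and the same is true for the reflected set $1-A$. Let $\alpha$ be the least value of $m(I)/\ell(I)$ over all $A$-intervals $I$ having 0 or 1 as an endpoint. After reflecting if necessary, it is attained by an interval $[0,b]$. Then
$$m([a,b])=\alpha b-m([0,a])\leq\alpha(b-a)$$
for every $a\in A$ with $a<b$. Lemma \ref{transfer} now rules out $a<q(b-a)\leq1$, and the same lemma for $1-A$ rules out $1-b<q(b-a)\leq1$. So every $a\in A\cap[0,b]$ satisfies
$$q(b-a)>1\qquad\text{or}\qquad q(b-a)\leq\min(a,1-b).$$
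The point 0 must satisfy the first alternative, and $b$ satisfies the second. Hence there is a gap $G=[a,a']$ in $[0,b]$ with
$$q(b-a)>1,\qquad q(b-a')\leq\min(a',1-b)\leq\min(a',1-a').$$
Subtracting, we find $q\ell(G)>\max(a',1-a')$. Thus \eqref{star} applies to $G$ with $J=[0,a']$ and also with $J=[a',1]$. One of these two intervals contains at least half of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{size} it is enough to show that
\begin{equation}\label{four}
d_q(A)\leq4^q\qquad\text{for every $q$-admissible set } A.
\end{equation}
For $q\leq1$ this follows from \eqref{base}. Let $q>1$ and suppose \eqref{four} is known with $q-\frac12$ in place of $q$. Among the blocks of $A$ of greatest deficiency, let $B$ be one with the fewest elements. If $|B|=1$, then $d_q(A)\leq d_q(B)=q\leq4^q$. Otherwise we cut $B$ into $B_0$ and $B_1$ at the gap provided by Lemma \ref{record}, and \eqref{cut} gives
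\begin{align*}
d_q(A)\leq d_q(B)&\leq d_q(B_0)+d_q(B_1)-|B|/2\\
&=d_{q-1/2}(B_0)+d_{q-1/2}(B_1)\leq2\cdot4^{q-1/2}=4^q.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{exact}}

In the argument above, doubling the additive constant raised the multiplicative constant by $\frac12$. To match \eqref{cantor} it has to rise by 1, which requires a gap of mass $|A|$. In a normalized set any gap longer than $1/q$ will do. The next lemma deals with sets that have no such gap.

\begin{lem}\label{dense}
Let $q\geq750$, $j=\lceil\log_2(4q^2)\rceil$ and $C>0$. Let $A$ be $q$-admissible and normalized, with no gap longer than $1/q$. Suppose that every block $B\neq A$ satisfies
$$d(B)\leq C\qquad\text{and}\qquad d(B)\leq j|B|+\frac{C}{4q^2}.$$
Then $d(A)\leq C$.
\end{lem}
\begin{proof}
Put $n=|A|$ and suppose $d(A)>C$. Let $\nu$ be the measure on $[0,1]$ that spreads the mass of each gap uniformly over that gap. Define
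$$\Lambda=\sup_X\big(qn\ell(X)-\nu(X)\big),\qquad\Delta=\frac{2\Lambda}{q},$$
where $X$ runs over the subintervals of $[0,1]$. Taking $X=[0,1]$ shows that $\Lambda\geq d(A)>C$. We will bound $\Lambda$ by a small multiple of itself.

We first show that $A$ is well distributed. Let $J\subset[0,1]$ be a closed interval of positive length and let $[a,a']$ be the smallest $A$-interval containing it. Then $A\cap(a,a')\subset J$ and
$$d(A)=d(A\cap[0,a])+d(A\cap[a',1])+q\,|A\cap(a,a')|-m([a,a']).$$
The first two terms on the right are at most $C$ each, and $m([a,a'])\geq\nu(J)\geq qn\ell(J)-\Lambda$. Since $2C-d(A)<C<\Lambda$, we obtain
$$|A\cap J|\geq n\ell(J)-\Delta.$$
Now let $I$ be an $A$-interval with $\ell(I)\leq1/q$. We apply \eqref{star} with $I\subset J\subset[0,1]$ and let $\ell(J)$ increase to $q\ell(I)$. This gives
\begin{equation}\label{short}
m(I)\geq qn\ell(I)-\Delta.
\end{equation}
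In particular \eqref{short} holds for every gap, and by uniformity $\nu$ satisfies the same bound on every subinterval of a gap. Any interval $X\subset[0,1]$ is made up of at most one $A$-interval and at most two subintervals of gaps. Therefore
\begin{equation}\label{three}
\nu(X)\geq qn\ell(X)-3\Delta\qquad\text{if }\ell(X)\leq1/q.
\end{equation}

For most intervals of length exactly $1/q$ we can do much better. For $x\in[0,1]\setminus A$, let $G_x$ be the gap containing $x$, and put $h(x)=\min(m(G_x),3\Delta)$. Suppose $x$ and $x'=x+1/q$ both lie in $[0,1]\setminus A$. The gaps that meet $[x,x']$ form an $A$-interval longer than $1/q$, and its mass is at least $n$ by \eqref{star} with $J=[0,1]$. So $\nu([x,x'])\geq n-m(G_x)-m(G_{x'})$. Together with \eqref{three} this yields
\begin{equation}\label{full}
\nu([x,x'])\geq n-h(x)-h(x').
\end{equation}

Next we estimate the mean of $h$. Call a gap {\em heavy} if its mass is at least $C/q^2$, and let $M$ be the total mass of the heavy gaps. If there are $k\geq1$ of them, then $M\geq kC/q^2$. Cutting at all of them, we get from \eqref{cut} that
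$$0<d(A)\leq jn+\frac{(k+1)C}{4q^2}-M\leq jn-\frac M2.$$
Thus $M\leq2jn$, which is also true when $k=0$. By \eqref{short}, the integral of $h$ over a gap $G$ is at most
$$\frac{m(G)+\Delta}{qn}\min(m(G),3\Delta)\leq\frac{4\Delta\,m(G)}{qn}.$$
We use this for the heavy gaps, and the bound $h<C/q^2$ elsewhere, to obtain
$$q\int_0^1h(x)\,dx\leq\frac Cq+8j\Delta.$$

By averaging over $s\in(0,1/q)$, there is a progression $\{s,\,s+1/q,\,s+2/q,\ldots\}\cap[0,1]$ which avoids $A$ and on which the sum of $h$ is at most $C/q+8j\Delta$. It divides any interval $X\subset[0,1]$ into pieces covered by \eqref{full} and at most two further pieces covered by \eqref{three}. Each point of the progression is an endpoint of at most two pieces. Summing over the pieces and taking the supremum over $X$, we find
$$\Lambda\leq6\Delta+\frac{2C}{q}+16j\Delta\leq\frac{32j+14}{q}\,\Lambda.$$
But $32j+14<64\log_2q+110<q$ for $q\geq750$, a contradiction.
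\end{proof}

The hypothesis of Lemma \ref{dense} involves two different multiplicative constants, so we prove the bound for all of them at once. From the definition of $c$ we have $c(t)\geq t$ and
\begin{equation}\label{halve}
c(t-j)\leq2^{-j}c(t)\qquad\text{for integers } 0\leq j\leq t.
\end{equation}

\begin{prop}\label{all}
Let $q\geq1501$ and let $A$ be $q$-admissible. Then $d_t(A)\leq c(t)$ for every $0\leq t\leq q$.
\end{prop}
\begin{proof}
We use induction on $n=|A|$. The case $n=1$ is the inequality $t\leq c(t)$, and the case $t\leq1$ follows from \eqref{base}. So let $n\geq2$ and $t>1$, and normalize $A$.

If some gap is longer than $1/q$, then its mass is at least $n$ by \eqref{star}. We cut there, and \eqref{cut} and \eqref{halve} give
$$d_t(A)\leq d_{t-1}(B_0)+d_{t-1}(B_1)\leq2c(t-1)\leq c(t).$$

Suppose instead that no gap is longer than $1/q$. Starting from 0, move repeatedly to the first point of $A$ that is more than $1/q$ further to the right. Each move has length at most $2/q$ and covers an $A$-interval of mass at least $n$. We can continue until we reach $[1-1/q,1]$, so there are at least $(q-1)/2$ moves. Hence $d_t(A)\leq0$ if $t\leq(q-1)/2$.

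It remains to treat $t>(q-1)/2\geq750$. The set $A$ is $t$-admissible and has no gap longer than $1/t$. Let $j=\lceil\log_2(4t^2)\rceil$, so that $j\leq t$. By the induction hypothesis and \eqref{halve}, every block $B\neq A$ satisfies $d_t(B)\leq c(t)$ and
$$d_t(B)=j|B|+d_{t-j}(B)\leq j|B|+\frac{c(t)}{4t^2}.$$
Lemma \ref{dense}, with $t$ in place of $q$ and $C=c(t)$, completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
By \eqref{size} and Proposition \ref{all},
$$F_K(n)\geq(t+1)n-c(t)\qquad\text{for }0\leq t\leq K-1.$$
The choice $t=K-1$ is the first assertion. By \eqref{cantor} equality holds for $n=2^k$, where $k$ attains the maximum defining $c(K-1)$. If $n\leq2^{\lfloor K\rfloor-2}$ and $k=\lceil\log_2n\rceil$, we may take $t=k+1$. The resulting lower bound $(k+2)n-2^k$ agrees with \eqref{cantor}.
\end{proof}

\section{Proof of Theorem \ref{large}}

A system on $A$ restricts to a system on each block, with image inside the convex hull of that block. So $F_K(n_1+n_2)\geq F_K(n_1)+F_K(n_2)$, and by Fekete's lemma
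\begin{equation}\label{fekete}
\lim_{n\to\infty}\frac{F_K(n)}n=\sup_{n\geq1}\frac{F_K(n)}n.
\end{equation}
The equality statement in Theorem \ref{large} follows from the lower bound and \eqref{periodic} with $r=\lfloor K/2\rfloor$. For $1<K\leq2$ the remaining claims follow from $F_K(n)\geq2n-1$, which holds because every gap has positive mass.

For the rest of the section we fix $q=K-1>1$, and all constants may depend on $q$. We call a $q$-admissible set {\em light} if each of its gaps has mass at most $M=2\cdot4^q$. By \eqref{cut} and \eqref{four}, a $q$-admissible set with $d(A)\geq0$ is light.

\begin{lem}\label{fine}
Let $\varepsilon>0$. In a sufficiently large normalized light set, every gap is shorter than $\varepsilon$.
\end{lem}
\begin{proof}
Fix $1<\theta<q$. Let $I$ be an $A$-interval consisting of $k$ gaps, and choose a closed interval $J$ with $I\subset J\subset[0,1]$ and $\ell(J)=\min(\theta\ell(I),1)$. By \eqref{star}, $|A\cap J|\leq kM$. So $J$ lies in an $A$-interval consisting of at most $kM+1$ gaps. If we start from a gap of length at least $\varepsilon$, this process reaches $[0,1]$ in at most $\lceil\log_\theta(1/\varepsilon)\rceil$ steps. That bounds $|A|$ in terms of $\varepsilon$.
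\end{proof}

We now use the case of equality in Lemma \ref{transfer}.

\begin{lem}\label{rigid}
Let $k\geq1$, and let $A$ be a light set with $w\geq0$ on $A$. If $|A|$ is sufficiently large in terms of $k$, then $w$ vanishes at some point other than $\min A$, and the ratio $m(G)/\ell(G)$ is the same for the first $k$ gaps $G$ of $A$.
\end{lem}
\begin{proof}
Normalize $A$. By Lemma \ref{fine} we may assume that every gap is shorter than $\varepsilon=1/(4kqK)$. Let $\alpha$ be the least value of $m([0,a])/a$ over the nonzero $a\in A$, and put
$$E=\{a\in A : m([0,a])=\alpha a\}.$$
If $b\in E$ and $a\in A$ with $a<b$, then $m([a,b])\leq\alpha(b-a)$. So Lemma \ref{transfer} shows that for $b\in E$ and $a\in A$,
\begin{equation}\label{spread}
a<\frac{qb}K\ \text{ and }\ b-a\leq\frac1q\quad\Longrightarrow\quad a\in E,\ \ q(b-a)\in E,\ \ w(q(b-a))=0.
\end{equation}

The largest element $b$ of $E$ is positive. It exceeds $1/q$, since otherwise \eqref{spread} with $a=0$ would put $qb$ in $E$. Given any $b\in E$ with $b>1/q$, let $a$ be the largest element of $A$ that is less than $qb/K$. Then
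$$b-a\leq\frac bK+\varepsilon\leq\frac1K+\frac1{qK}=\frac1q\qquad\text{and}\qquad a\geq\frac1K-\varepsilon\geq\frac1{2K}.$$
Thus $a\in E$ and $a<b$. Repeating this step, we arrive at some $b\in E$ with $1/(2K)\leq b\leq1/q$.

For this $b$, \eqref{spread} shows that $w(qb)=0$ and that $E$ contains every element of $A$ below $qb/K$. Since $qb/K>1/(4K)\geq k\varepsilon$, this includes the endpoints of the first $k$ gaps. Each of these gaps therefore has $m(G)=\alpha\ell(G)$.
\end{proof}

Masses are integers, so Lemma \ref{rigid} says that the beginning of $A$ is an affine copy of a set of integers. This is how arithmetic enters.

\begin{lem}\label{limit}
If $q$ is not an integer, then light sets with $w\geq0$ have bounded size. If $q$ is an integer and $R\geq1$, then every sufficiently large light set with $w\geq0$ has $R$ consecutive elements $a$ satisfying
$$w(a)+q\leq\lfloor K^2/4\rfloor.$$
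\end{lem}
\begin{proof}
Let $A_1,A_2,\ldots$ be light sets with $w\geq0$ and $|A_i|\to\infty$. It is enough to show that $q$ is then an integer and that some $A_i$ has $R$ consecutive elements as in the statement. After passing to a subsequence, the mass of the $k$-th gap of $A_i$ is eventually equal to a positive integer $m_k$, for each $k$. Let
$$P=\{0,\ m_1,\ m_1+m_2,\ \ldots\}\subset\mathbb{Z},$$
and give each gap of $P$ a mass equal to its length. By Lemma \ref{rigid}, every finite initial part of $P$ is, for all large $i$, an increasing affine image of an initial part of $A_i$ with the same masses. Hence \eqref{star} holds for $P$. Also the function
$$u(x)=q\,|P\cap[0,x)|-x\qquad(x\geq0)$$
agrees on any finite part of $P$ with the function $w$ of $A_i$, once $i$ is large. In particular $u\geq0$ on $P$. If $x\notin P$, then $u(x)$ is strictly larger than the value of $u$ at the next element of $P$. So $u\geq0$ everywhere, and all zeros of $u$ lie in $P$.

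Let $a<a'$ be in $P$ and let $z\geq0$ lie in $[a,a']$. By \eqref{star}, the interval $[z,z+q(a'-a))$ contains at most $a'-a$ elements of $P$, that is, $u(z+q(a'-a))\leq u(z)$. Consequently
\begin{equation}\label{zeros}
u(z)=0\ \text{ and }\ a\leq z\leq a'\quad\Longrightarrow\quad u(z+q(a'-a))=0.
\end{equation}
Taking $z=a=0$, we see that $qa'$ is a zero of $u$, and so an element of $P$, for every $a'\in P$. Thus $q^jm_1$ is an integer for all $j\geq1$, which forces $q$ to be an integer.

Let $[v,v+g]$ be a shortest gap of $P$. We claim that for every $k\geq0$ there is a $z\geq v+g$ such that $z,z+qg,\ldots,z+kqg$ are all zeros of $u$. For $k=0$ take $z=q(v+g)$. Given $z$ for some $k$, choose $a'\in P$ with $a'>z+kqg$, and apply \eqref{zeros} to each of the $k+1$ zeros, once with $a=v+g$ and once with $a=v$. This proves the claim for $k+1$, with $z+q(a'-v-g)$ in place of $z$.

Now suppose $z$ and $z+qg$ are both zeros of $u$. Then $[z,z+qg)$ contains exactly $g$ elements of $P$. These elements and $z+qg$ are at least $g$ apart from one another, so $g\leq q$. If $a$ is the $j$-th of them, then $a\geq z+(j-1)g$, and
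$$u(a)+q=qj-(a-z)\leq j(q-g)+g\leq g(K-g)\leq\lfloor K^2/4\rfloor.$$
The claim with $k=R$ therefore gives at least $R$ consecutive elements of $P$ that satisfy this bound. The corresponding elements of $A_i$ satisfy it too when $i$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Let $A$ be $q$-admissible with $d(A)\geq0$. Then $A$ is light, and $w\geq-4^q$ on $A$ by \eqref{walk} and \eqref{four}.

We first find a long block to which Lemma \ref{limit} applies. Fix $L\geq2$. Start at $\min A$, where $w=0$, and whenever one of the next $L-1$ elements has a smaller value of $w$, move to it. The change in $w$ during a move has the form $qi-m$ with integers $0<i<L$ and $0\leq m\leq LM$. There are finitely many such numbers, so every move lowers $w$ by at least some $\delta>0$ depending only on $q$ and $L$. Hence there are at most $4^q/\delta$ moves. If $|A|$ is large in terms of $L$, we stop at an element $b$ that begins a block $B$ of $L$ elements, with
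\begin{equation}\label{low}
w(b)\leq0\qquad\text{and}\qquad w(a)\geq w(b)\ \text{ for all }a\in B.
\end{equation}
The function \eqref{walk} formed for $B$ is $w-w(b)$, which is nonnegative.

If $q$ is not an integer, this contradicts Lemma \ref{limit} once $L$ is large. So every sufficiently large $q$-admissible set has negative deficiency. By \eqref{size}, $F_K(n)>Kn$ for large $n$, and \eqref{fekete} finishes this case.

Now let $q$ be an integer. Choose $R\geq2$ so that the conclusion of Lemma \ref{rigid} with $k=1$ holds for sets of $R$ elements. Call $a\in A$ {\em high} if $w(a)+q\geq d(A)$. The element $\max A$ is high. Let $a$ be any high element preceded by at least $R-1$ elements, and reflect the block of $R$ elements ending at $a$. The function \eqref{walk} formed for the reflected block takes the value $w(a)-w(x)$ at the image of $x$. By Lemma \ref{rigid} this cannot be positive for all $x\neq a$. So one of the $R-1$ elements preceding $a$ is also high. It follows that any $R$ consecutive elements of $A$ include a high one.

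Finally, take $L$ so large that Lemma \ref{limit} applies, with this $R$, to the block $B$ in \eqref{low}. Among the $R$ consecutive elements that it provides there is a high element $a$. Then
$$d(A)\leq w(a)+q\leq\big(w(a)-w(b)\big)+q\leq\lfloor K^2/4\rfloor.$$
This bound is trivial if $d(A)<0$, so it holds for every sufficiently large $q$-admissible set. The theorem follows from \eqref{size}.
\end{proof}

\end{document}
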